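# Derivations on type I algebras of measurable operators: a short proof by compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, de Pagter and Sukochev characterized the type I von Neumann algebras $M$ for which every derivation of $LS(M)$, $S(M)$ or $S(M,\tau)$ is inner. We give a short proof from textbook facts, with no separability assumption. Compressing a derivation $\delta$ by an isometry $s$ changes it by the inner derivation of $s^*\delta(s)$. In the properly infinite case, one such compression is bounded on a nonzero central summand. This reduces the problem to bounded operators and gives an implementing element that visibly lies in the required algebra.

## 1. Introduction

Let $M$ be a von Neumann algebra with centre $Z$. We write $LS(M)$, $S(M)$ and $S(M,\tau)$ for the $*$-algebras of locally measurable, measurable and $\tau$-measurable operators. Derivations are complex linear and are not assumed continuous. Put $\operatorname{ad}a(x)=[a,x]=ax-xa$. A nonzero projection is *discrete* if it is a supremum of minimal projections of $M$.

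**Theorem A.** *Let $M$ be of type I, with a faithful normal semifinite trace $\tau$. Let $A$ be a $*$-subalgebra of $LS(M)$ containing $S(M,\tau)$. The following are equivalent.*

*(i) Every derivation $A\to A$ is inner.*

*(ii) Every nonzero central projection of $M$ is infinite or discrete.*

The main theorem of Ber, de Pagter and Sukochev [1, Theorem 3.3] is the case in which $M_*$ is separable and $A$ is $LS(M)$, $S(M)$ or $S(M,\tau)$. We also give a short proof of their second result [1, Theorem 4.4].

**Theorem B.** *Let $M$ be properly infinite, of any type, and let $A$ be a $*$-subalgebra of $LS(M)$ containing $M$. Every derivation $A\to LS(M)$ vanishes on the centre of $A$.*

### Previous proofs

The proof in [1] deduces Theorem A from the results of the forty-page paper [2] and from the existence of nonzero derivations of $L^0$. The latter is due to Ber, Chilin and Sukochev [3] and, independently, Kusraev [4]. Albeverio, Ayupov and Kudaybergenov [5, 6] described all derivations of the three algebras for arbitrary type I algebras, so the removal of separability is not new.

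Both approaches establish innerness in three stages.

1. Prove that the derivation is $Z$-linear.
2. Represent $LS(M)$ by operator-valued functions [2] or by operators on Kaplansky–Hilbert modules [5], and construct an implementing element in $LS(M)$.
3. Analyse the spectral projections of this unbounded element to find a central correction that moves it into $A$.

Later work covers more algebras. Ayupov and Kudaybergenov [7] treat additive derivations in types I$_\infty$ and III, using $Z$-linearity and $C^*$-algebras over $L^0$. Ber, Chilin and Sukochev [8, 9] treat all properly infinite algebras. They prove automatic continuity in the local measure topology, and then innerness of continuous derivations.

### What is new

The contribution is the proof. For hermitian derivations, defined below, we obtain directly the formula
$$\delta=\operatorname{ad}\bigl(b+k\,\delta(u)\bigr),\qquad b,k,u\text{ contractions in }M.$$
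The implementing element lies in $A$ because $\delta(u)$ does, so all the algebras $A$ are handled at once.

Stage 1 is no longer needed. Stage 2 is replaced by a short boundedness argument (Lemma 3) and an average over finite groups. Stage 3 is replaced by comparing finitely many spectral projections of a *bounded* operator. We use no measurable fields, modules with $L^0$-valued norms, topology on $LS(M)$, or commutator estimates for unbounded operators.

No result of [1–9] is assumed, and neither is the Kadison–Sakai theorem. In particular, we prove both the bounded case that we need and the existence of a nonzero derivation of $L^0$.

Several ingredients have precedents.

- Lemma 1 is known [5]. Lemma 2 is a case of Kaplansky's theorem [10], proved here by the standard averaging argument.
- Placing bad elements in orthogonal corners is the gliding hump method of automatic continuity, as in [11]. It is applied to central elements in [1, 6, 7].
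- Corners on which a continuous derivation is bounded are used for finite algebras in [12].
- The median argument in Proposition 4 is the matrix version of one in [1, Section 5].
- Lemma 5 is the result of [3, 4]. Our proof combines derivations of fields with the well-known self-injectivity of $L^0$, of which we prove the case needed.

## 2. Conventions and two identities

A closed densely defined operator $x$ affiliated with $M$ is *measurable* if $1_{(\lambda,\infty)}(|x|)$ is finite for some $\lambda$. It is *$\tau$-measurable* if this projection has finite trace for some $\lambda$. It is *locally measurable* if there are central projections $z_n\uparrow1$ with each $z_nx$ measurable. Elements of $Z$ commute with $LS(M)$. We set $\|x\|=\infty$ for $x\in LS(M)\setminus M$.

We use the following textbook facts [13, Chapters 6 and 8].

- **Comparison.** For projections $p,q$ there is a central projection $c$ with $cp\precsim cq$ and $(1-c)q\precsim(1-c)p$.
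- **Finiteness.** A finite orthogonal sum of finite projections is finite. A finite algebra has a faithful normal centre-valued trace.
- **Halving.** A properly infinite projection dominates an infinite orthogonal sequence of projections equivalent to itself.
- **Abelian projections.** In type I, every nonzero projection dominates a nonzero abelian projection. An abelian projection is subequivalent to every projection of central support $1$.
- **Structure.** A type I algebra is a direct sum of homogeneous algebras. A homogeneous algebra has matrix units $(e_{ij})_{i,j\in I}$ with $\sum_i e_{ii}=1$ and $e_{ii}Me_{jj}=Ze_{ij}$. It is $M_n(Z)$ if $|I|=n<\infty$, and is properly infinite otherwise.

### Localization

Let $\delta$ be a derivation into $LS(M)$, defined on a $*$-subalgebra containing $M$. For a central projection $z$, the Leibniz rule gives $(1-2z)\delta(z)=0$. Since $(1-2z)^2=1$,
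$$\delta(z)=0,\qquad \delta(zx)=z\delta(x).\tag{1}$$
Thus $\delta$ restricts to a derivation $zM\to zLS(M)=LS(zM)$.

To *shrink* means to replace $M$ by $zM$ for a nonzero central projection $z$, and to multiply all elements already chosen by $z$. A *central partition* is an orthogonal family of nonzero central projections with sum $1$. If every nonzero central projection dominates a nonzero one with a given property, then a maximal orthogonal family of the latter is a central partition. We call this *exhaustion*.

### Hermitian derivations

The map $\delta^\dagger(x)=-\delta(x^*)^*$ is a derivation, and $(\operatorname{ad}a)^\dagger=\operatorname{ad}a^*$. Call $\delta$ *hermitian* if $\delta^\dagger=\delta$. Every derivation is a linear combination of the hermitian derivations $(\delta+\delta^\dagger)/2$ and $(\delta-\delta^\dagger)/(2i)$. If $\operatorname{ad}a$ is hermitian, we may replace $a$ by its real part.

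### Compression

For an isometry $s\in M$ and $x\in M$, put
$$\delta^s(x)=s^*\delta(sxs^*)s.$$
Applying $\delta$ to $s^*s=1$ gives $\delta(s^*)s=-s^*\delta(s)$. The Leibniz rule therefore yields
$$\delta^s=\delta+\operatorname{ad}\bigl(s^*\delta(s)\bigr)\quad\text{on }M.\tag{2}$$
In particular $\delta^s$ is a derivation. By its definition, it is hermitian if $\delta$ is.

If $s_1,s_2,\dots\in M$ are isometries with orthogonal ranges and $x_1,x_2,\dots\in M$ are contractions, then
$$x=\sum_n s_nx_ns_n^*\in M\quad\text{satisfies}\quad s_n^*\delta(x)s_n=\delta^{s_n}(x_n)\ \text{ for all }n.\tag{3}$$
Indeed, $y=x-s_nx_ns_n^*$ satisfies $ys_n=0=s_n^*y$. Hence
$$s_n^*\delta(y)s_n=s_n^*\delta(ys_n)-s_n^*y\,\delta(s_n)=0.$$
No continuity of $\delta$ is used here.

## 3. Theorem A: (ii) implies (i)

**Lemma 1.** *If $M\neq0$ is of type I and $x\in LS(M)$, then $zx\in M$ for some nonzero central projection $z$.*

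*Proof.* Shrink so that $x$ is measurable. The projections $e_n=1_{(n,\infty)}(|x|)$ decrease to $0$, and some $e_N$ is finite. If $ze_n=0$ for some $n$ and some nonzero central projection $z$, then $zx\in M$.

Otherwise every $e_n$ has central support $1$. Choose a nonzero abelian projection $p\le e_N$. Then $p\precsim e_n$ for all $n\ge N$. The centre-valued trace $T$ of $e_NMe_N$ gives $T(p)\le T(e_n)\downarrow0$, a contradiction. ∎

**Lemma 2.** *If $M$ is homogeneous of type I, every bounded derivation $D\colon M\to M$ is inner.*

*Proof.* For finite $F\subset I$, let $G_F$ be the finite group of unitaries
$$\sum_{i\in F}\pm e_{\sigma(i)i}+\sum_{i\notin F}e_{ii},$$
where $\sigma$ permutes $F$ and the signs are arbitrary. Put
$$a_F=\frac1{|G_F|}\sum_{g\in G_F}D(g)g^*,\qquad\text{so that}\quad\|a_F\|\le\|D\|.$$
For $h\in G_F$, substituting $hg$ for $g$ gives $a_F=D(h)h^*+ha_Fh^*$. That is, $D(h)=[a_F,h]$.

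Let $a\in M$ be a weak$^*$ cluster point of the net $(a_F)$. Since the groups increase with $F$, the derivation $D'=D-\operatorname{ad}a$ vanishes on every $G_F$. It therefore vanishes on every $e_{ij}$, as $2e_{ij}$ is a difference of two group elements. It also vanishes on $Z$, by (1) and norm continuity. Since $e_{ii}xe_{jj}\in Ze_{ij}$, we obtain
$$e_{ii}D'(x)e_{jj}=D'(e_{ii}xe_{jj})=0\qquad(x\in M,\ i,j\in I).$$
Hence $D'=0$. ∎

The next lemma is the key step.

**Lemma 3.** *Let $M\ne0$ be properly infinite of type I, and let $\delta\colon M\to LS(M)$ be a derivation. There are an isometry $s\in M$ and a nonzero central projection $z$ such that $\delta^s$ restricts to a bounded map $zM\to zM$.*

*Proof.* Suppose not. By halving, choose isometries $s_1,s_2,\dots$ with orthogonal ranges, and write $\delta_n=\delta^{s_n}$.

Fix $n$. For each nonzero central projection $z$ there is a contraction $y\in zM$ with $\|\delta_n(y)\|>n$. Let $c$ be the central support of $1_{(n,\infty)}(|\delta_n(y)|)$. Then $0\ne c\le z$, and $\|c'\delta_n(y)\|\ge n$ for every nonzero central projection $c'\le c$.

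Exhaustion gives a central partition $(c_i)$ of such projections, with corresponding contractions $y_i$. The contraction $x_n=\sum_i c_iy_i$ satisfies $c_i\delta_n(x_n)=c_i\delta_n(y_i)$ by (1). Every nonzero central projection meets some $c_i$, so
$$\|z\delta_n(x_n)\|\ge n\quad\text{for every nonzero central projection }z.$$

Now put $x=\sum_n s_nx_ns_n^*$. By Lemma 1, $z\delta(x)\in M$ for some nonzero central projection $z$. By (3),
$$n\le\|z\delta_n(x_n)\|=\|s_n^*\,z\delta(x)\,s_n\|\le\|z\delta(x)\|<\infty$$
for all $n$, a contradiction. ∎

**Proposition 4.** *Let $M$ be of type I and satisfy (ii). For every hermitian derivation $\delta\colon M\to LS(M)$ there are contractions $b,k,u\in M$ with*
$$\delta=\operatorname{ad}\bigl(b+k\,\delta(u)\bigr).$$

*Proof.* It suffices to prove this after shrinking. Indeed, the hypotheses pass to every central summand. Exhaustion then gives a central partition $(z_i)$ and suitable contractions $b_i,k_i,u_i\in z_iM$. By (1), the contractions $b=\sum b_i$, $k=\sum k_i$ and $u=\sum u_i$ work for $M$.

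So shrink to make $M$ homogeneous.

*Case 1: $M$ is finite.* By (ii), $M$ has a minimal projection. Its central support is minimal in $Z$, so after shrinking $M=LS(M)=M_n(\mathbb C)$. By Lemma 2, $\delta=\operatorname{ad}a$ with $a=a^*$.

In a suitable orthonormal basis, $a=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\le\dots\le\lambda_n$. After subtracting a median of the eigenvalues, we have $\lambda_j\lambda_{n+1-j}\le0$ for all $j$. Let $u$ be the unitary that reverses the basis. Then
$$u^*\delta(u)=u^*au-a=\operatorname{diag}(\lambda_{n+1-j}-\lambda_j),\qquad|\lambda_{n+1-j}-\lambda_j|\ge|\lambda_j|.$$
Hence $a=d\,u^*\delta(u)$ for a diagonal contraction $d$. Take $b=0$ and $k=du^*$.

*Case 2: $M$ is properly infinite.* By Lemmas 3 and 2, after shrinking there is an isometry $s$ with $\delta^s=\operatorname{ad}a$, where $a=a^*\in M$. We compress once more to make the implementing element a contraction.

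The projections $p_j=1_{[j,j+1)}(a)$, $j\in\mathbb Z$, have sum $1$, and only finitely many are nonzero. By finitely many applications of comparison, shrink so that some $p_m$ satisfies $p_j\precsim p_m$ for all $j$.

If $c$ is a central projection with $cp_m$ finite, then $c=\sum_j cp_j$ is finite, so $c=0$. Thus $p_m$ is properly infinite, and halving gives $1=\sum_jp_j\precsim p_m$.

Choose an isometry $w$ with $ww^*\le p_m$. Then $b=w^*(a-m1)w$ is a contraction, and the isometry $u=sw$ satisfies
$$\delta^u(x)=w^*\delta^s(wxw^*)w=[w^*aw,x]=[b,x].$$
By (2), $\delta=\operatorname{ad}(b-u^*\delta(u))$. Take $k=-u^*$. ∎

**Proof that (ii) implies (i).** Let $\delta\colon A\to A$ be a derivation. Since $A$ is a $*$-algebra, we may assume that $\delta$ is hermitian. Proposition 4 gives $a=b+k\delta(u)\in A$ such that $\delta'=\delta-\operatorname{ad}a$ vanishes on $M$.

For $x\in A$, Lemma 1 and exhaustion give a central partition $(z_i)$ with all $z_ix\in M$. Then $z_i\delta'(x)=\delta'(z_ix)=0$ for all $i$, so $\delta'(x)=0$. Thus $\delta=\operatorname{ad}a$. ∎

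This implication used only that $A$ is a $*$-algebra with $M\subset A\subset LS(M)$.

## 4. Theorem A: (i) implies (ii)

We use one fact about fields [14, Chapter VIII, §5]. If $K\supset\mathbb C$ is a field and $t\in K$ is transcendental over $\mathbb C$, then some $\mathbb C$-linear derivation of $K$ sends $t$ to $1$. To obtain it, complete $t$ to a transcendence basis and extend $\partial/\partial t$ through the remaining separable algebraic extension.

**Lemma 5.** *Let $\mu$ be a nonzero finite atomless measure. The algebra $R=L^0(\mu)$ of complex measurable functions modulo null functions has a nonzero derivation.*

*Proof.* Let $E=\prod_{\mathfrak m}R/\mathfrak m$, the product over all maximal ideals of $R$. The natural map $R\to E$ is injective. Indeed, if $r\neq0$, then $1_{\{r=0\}}$ is not invertible, so it lies in some $\mathfrak m$. Since $r+1_{\{r=0\}}$ is invertible, $r\notin\mathfrak m$. We regard $R$ as a subring of $E$.

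Since $\mu$ is atomless, repeated bisection gives a real function $f\in R$ whose level sets are all null. For each nonzero polynomial $P$, the function $P(f)$ is invertible in $R$. So the image of $f$ in each field $R/\mathfrak m$ is transcendental over $\mathbb C$. Choose in each field a derivation sending this image to $1$. Together they give a derivation $D\colon R\to E$ with $D(f)=1$.

It remains to find an $R$-linear map $\pi\colon E\to R$ that fixes $R$. Then $\pi D$ is a derivation of $R$ sending $f$ to $1$.

By Zorn's lemma, the identity of $R$ has a maximal $R$-linear extension $\pi\colon F\to R$, where $F$ is a submodule of $E$. Let $\xi\in E$, and consider the ideal $J=\{r\in R:r\xi\in F\}$. Take a maximal family $(q_i)$ of disjoint nonzero indicator functions in $J$. It is at most countable. Put
$$q=1-\sum_iq_i,\qquad v=\sum_iq_i\,\pi(q_i\xi),$$
where the sums are pointwise.

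Let $r\in J$. Then $qr=0$, since otherwise the indicator of the support of $qr$, which is a multiple of $r$, would enlarge the family. Consequently
$$q\,\pi(r\xi)=0=qrv,\qquad q_i\,\pi(r\xi)=rq_i\,\pi(q_i\xi)=q_irv.$$
So $\pi(r\xi)=rv$ for all $r\in J$. Therefore
$$\eta+r\xi\longmapsto\pi(\eta)+rv\qquad(\eta\in F,\ r\in R)$$
is a well-defined $R$-linear extension of $\pi$. Maximality gives $\xi\in F$. Hence $F=E$. ∎

**Proof that (i) implies (ii).** Suppose that a nonzero finite central projection $z$ is not discrete. The algebra $zM$ is a direct sum of algebras $M_n(Z_n)$ with $Z_n$ abelian. If every $Z_n$ were atomic, $z$ would be discrete. So $M$ has a nonzero central summand $M_n(C)$ with $C$ abelian and atomless.

By semifiniteness, the matrix unit $e_{11}$ of this summand dominates a nonzero projection of finite trace. That projection is $qe_{11}$ for a central projection $q\in C$, and $\tau(q)=n\tau(qe_{11})<\infty$. Thus $qM\cong M_n(L^\infty(\mu))$ with $\mu$ nonzero, finite and atomless.

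Since $\tau(q)<\infty$, every closed densely defined operator affiliated with $qM$ is $\tau$-measurable. So $qA$ is the algebra of all such operators. Its corner at $qe_{11}$ is the algebra of operators affiliated with $L^\infty(\mu)$, namely $L^0(\mu)$. The matrix units therefore identify $qA$ with $M_n(L^0(\mu))$.

Apply the derivation of Lemma 5 entrywise on $qA$, and extend by zero on $(1-q)A$. The resulting derivation of $A$ is nonzero on the central subalgebra $L^0(\mu)1_n$. Hence it is not inner. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B

As in [1], we place central elements in orthogonal corners. Taking powers of a single unitary shortens the argument.

If $c\in LS(M)$ commutes with $M$, then the spectral projections of $|c|$ commute with every unitary of $M$, so they are central.

Let $g\in Z$ be unitary. Applying $\delta$ to $gy=yg$, for $y\in M$, shows that $\delta(g)$ commutes with $M$. Suppose $\delta(g)\neq0$. Shrinking to a nonzero projection $1_{[1/m,m]}(|\delta(g)|)$, we may assume that $\delta(g)$ is an invertible element of $Z$.

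Choose isometries $s_n$ with orthogonal ranges and put $x=\sum_ns_ng^ns_n^*$. By (3) and (2),
$$s_n^*\delta(x)s_n=\delta(g^n)=ng^{n-1}\delta(g).$$
Shrink again so that $\delta(x)$ is measurable, and take a finite projection $p$ with $\delta(x)(1-p)\in M$. Then
$$s_n^*\delta(x)\,ps_n=ng^{n-1}\delta(g)-s_n^*\delta(x)(1-p)s_n.$$
The last term is bounded uniformly in $n$, so the right side is invertible in $M$ for large $n$. Hence $ps_n$ has right support $1$, and its polar decomposition gives $1\precsim p$. This contradicts proper infiniteness.

Unitaries span $Z$, so $\delta$ vanishes on $Z$. Finally, let $c$ be central in $A$. The projections $z_m=1_{[0,m]}(|c|)$ are central and increase to $1$, and $z_mc\in Z$. Thus $z_m\delta(c)=\delta(z_mc)=0$ for all $m$, and $\delta(c)=0$. ∎
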